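\documentclass{amsart}
\usepackage{amsthm,amssymb,mathtools}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theoremA}{Theorem}
\newtheorem{theoremM}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{scope}{Scope}

\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\FF}{\mathbb F}
\newcommand{\KK}{\mathbb K}
\newcommand{\kk}{\Bbbk}
\newcommand{\hh}{\mathfrak h}
\newcommand{\gc}{\mathfrak g}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\EHilb}{EHilb}
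\DeclareMathOperator{\EE}{EE}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\vol}{vol}

\title[An equivariant $g$-theorem]{An equivariant $g$-theorem\\ for finite group actions on simplicial spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove an equivariant form of the necessity part of the $g$-theorem, for arbitrary finite groups and without convexity. It holds for \emph{fine} actions, a class of translative actions defined by two local conditions. Every action becomes fine after two barycentric subdivisions, and stays fine under every further invariant subdivision.

For a fine action on a mod $2$ homology sphere, we construct an equivariant linear system of parameters and an invariant Lefschetz element. The equivariant $h$-vector is therefore unimodal in the representation ring, and the equivariant $g$-vector is the equivariant Hilbert function of a standard graded algebra. This applies to the $h$-vector of D'Al\`i and Delucchi, where neither local condition can be dropped, and to Stembridge's $h$-vector of a complete fan.

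As applications, we obtain equivariant unimodality for the cohomology of complete toric orbifolds that need not be projective, and for $h^*$-polynomials of reflexive polytopes.
\end{abstract}

\maketitle

\section{Introduction}

The \emph{$h$-vector} of a $(d-1)$-dimensional simplicial complex $\Delta$ is read off from its Stanley--Reisner ring by writing
\[
\Hilb(\CC[\Delta],t)=\frac{h(\Delta,t)}{(1-t)^d},\qquad h(\Delta,t)=h_0+h_1t+\dots+h_dt^d .
\]
The $h$-vector of a sphere is palindromic. Its differences $g_k=h_k-h_{k-1}$ are governed by the $g$-theorem, whose necessity part is the following statement.

\begin{theoremA}[Stanley \cite{Sta80} for polytopes; Adiprasito \cite{Adi18}, Papadakis--Petrotou \cite{PP20}]
Let $\Delta$ be an $\FF_2$-homology sphere of dimension $d-1$. There is a standard graded algebra whose component of degree $k$ has dimension $g_k$ for all $k\le d/2$. In particular, the $h$-vector of $\Delta$ is unimodal.
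\end{theoremA}

When a finite group $G$ acts on $\Delta$, the Hilbert series refines to a series $\EHilb(\Delta,t)$ whose coefficients are characters of $G$. Each $d$-dimensional representation $V$ of $G$ provides a denominator for this series, and hence an equivariant $h$-vector:
\begin{equation}\label{eq:hV}
\EHilb(\Delta,t)=\frac{\sum_i\hh^V_i\,t^i}{\det(\Id-tV)}.
\end{equation}
Two choices of $V$ have been studied. D'Al\`i and Delucchi \cite{DD23} take $V$ trivial, and prove that all $\hh_i^V$ are effective for translative actions on Cohen--Macaulay complexes. If $\Delta$ is the complex of a complete simplicial fan, Stembridge \cite{Ste94} takes for $V$ the ambient space of the fan; see also \cite{Gui26}. The analogous choice for lattice polytopes underlies Stapledon's equivariant Ehrhart theory \cite{Stap23}. For virtual characters $\alpha$ and $\beta$, write $\alpha\le\beta$ if $\beta-\alpha$ is effective. Beyond effectiveness, the basic question is whether the $g$-theorem holds for this order.

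For the fan over a symmetric convex polytope, with Stembridge's choice of $V$, it does: an ample class can be averaged over $G$, and the hard Lefschetz theorem applies. This is the source of the lower bounds of Stanley \cite{Sta87} and Adin \cite{Adi95} for symmetric polytopes, and of the unimodality theorem in \cite{Ste94}. Without convexity, the proofs of the $g$-theorem rely on generic coordinates for the vertices, and symmetric coordinates are not generic. Vertices in one orbit have dependent coordinates, and a vertex with stabilizer $H$ is confined to an $H$-fixed subspace. For involutions, the degree two case has been studied through symmetric rigidity \cite{CJT}. We are not aware of an earlier equivariant $g$-theorem for general groups outside the convex setting.

\medskip

We call an action \emph{fine} if it satisfies two conditions (Definition~\ref{def:fine}).
\begin{itemize}
\item It is \emph{strongly translative}: two vertices in the star of a vertex $v$ that lie in one $G$-orbit also lie in one orbit of the stabilizer of $v$.
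\item It is \emph{nested}: the stabilizers of adjacent vertices are comparable under inclusion.
\end{itemize}
The barycentric subdivision of a translative action is fine, and every invariant subdivision of a fine action is fine (Lemma~\ref{lem:subdiv}). No convexity is required of the subdivision. We call $V$ \emph{admissible} if its fixed subspaces are large enough to accommodate the fixed subcomplexes of $\Delta$ (Definition~\ref{def:adm}). Both choices of $V$ above are admissible. Our main result is the following.

\begin{theoremM}[see Theorem~\ref{thm:main} below]\label{TA}
Let a finite group $G$ act finely on a simplicial complex $\Delta$, and let $V$ be an admissible representation of dimension $d$. There are an equivariant linear map $\theta\colon V\to\CC[\Delta]_1$ and an invariant element $\ell\in\CC[\Delta]_1$ such that $A=\CC[\Delta]/(\theta(V))$ is finite-dimensional and $\ell\colon A_{n-1}\to A_n$ is surjective for all $n\ge d/2+1$.
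\end{theoremM}

For spheres, this yields the equivariant $g$-theorem.

\begin{theoremM}[see Theorem~\ref{thm:g} below]\label{TB}
Let $G$ act finely on an $\FF_2$-homology sphere of dimension $d-1$, and let $V$ be admissible of dimension $d$, for instance trivial. Then
\[
\hh^V_0\le\hh^V_1\le\dots\le\hh^V_{\lfloor d/2\rfloor}
\qquad\text{and}\qquad
\hh^V_{\lceil d/2\rceil}\ge\dots\ge\hh^V_{d}.
\]
The differences $\hh^V_k-\hh^V_{k-1}$, for $k\le d/2$, are the characters of the components of a standard graded algebra with a $G$-action.
\end{theoremM}

For trivial $V$, each of the two conditions in the definition of a fine action is needed (Example~\ref{ex:sharp}). For Stembridge's choice of $V$, the theorem has a geometric meaning.

\begin{theoremM}[see Corollary~\ref{cor:fans} below]\label{TC}
Let $X$ be the toric variety of a complete simplicial fan of dimension $d$, and let $G$ be a finite group of lattice automorphisms acting finely on the fan. Then $H^{2k-2}(X,\CC)$ is isomorphic to a subrepresentation of $H^{2k}(X,\CC)$ for all $k\le d/2$, whether or not $X$ is projective.
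\end{theoremM}

The equivariant Betke--McMullen theorem of \cite{DD23} carries these results over to lattice polytopes.

\begin{theoremM}[see Theorem~\ref{thm:ehr} below for a more detailed statement]\label{TD}
Let $G$ be a finite group of lattice symmetries of a reflexive polytope $P$, acting finely on a unimodular triangulation of $\partial P$. Then the equivariant $h^*$-polynomial of $P$ is palindromic and unimodal in the representation ring.
\end{theoremM}

\medskip

The proof of Theorem~\ref{TA} takes place in characteristic two, even when $|G|$ is even. This is possible because the group is only used to write down a matrix, whose rank can be bounded modulo any prime. Two ideas are borrowed. The passage from vertex links to the whole complex goes back to Swartz \cite{Swa09} and Novik--Swartz \cite{NS09}. Differentiating an identity between squares is the method of Papadakis and Petrotou \cite{PP20}, developed in \cite{APP21,KX23}; see \cite{Kat25} for its formulation through Parseval--Rayleigh identities, and \cite{LS25} for Lefschetz properties with parameters of restricted support. When $V$ is trivial or the action is free, the coordinates that matter near a suitable vertex are generic, and the known Lefschetz theorem for its link would suffice. In general they are confined to subspaces, and differentiation detects only some of the monomials. The new step is an induction on the dimension of the fixed subspaces, which shows that a lexicographically extremal monomial is always detected.

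\medskip

Section~\ref{sec:actions} introduces fine actions and admissible representations, and Section~\ref{sec:hilb} recalls equivariant $h$-vectors. Section~\ref{sec:stress} contains the computation in characteristic two, which is used in Section~\ref{sec:main} to prove Theorem~\ref{TA}. Theorems~\ref{TB} and~\ref{TC} are derived in Section~\ref{sec:g}, and Theorem~\ref{TD} in Section~\ref{sec:ehr}.

\begin{scope}
We prove necessary conditions only, and do not characterize equivariant $h$-vectors. For complete fans with Stembridge's choice of $V$, we do not know whether fineness can be omitted. Omitting nestedness alone would settle the unimodality of local $h$-vectors of geometric triangulations (Remark~\ref{rem:local}).
\end{scope}

\section{Simplicial complexes and group actions}\label{sec:actions}

\subsection{Definitions}
All simplicial complexes and groups are finite. We write $\lk(v)$ for the link of a vertex $v$, and $\st(v)=v*\lk(v)$ for its closed star. A subcomplex is \emph{induced} if it contains every face whose vertices it contains.

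A complex $\Delta$ is an \emph{$\FF_2$-homology sphere} of dimension $d-1$ if the link of every face $\sigma$, including $\sigma=\emptyset$, has the $\FF_2$-homology of a sphere of dimension $d-1-|\sigma|$. The complex $\{\emptyset\}$ is a sphere of dimension $-1$. Over a field $\KK$ of characteristic $0$ or $2$, the ring $\KK[\Delta]$ is then Gorenstein, and $h(\Delta,t)$ has degree $d$. Hence, if $A$ is the quotient of $\KK[\Delta]$ by a linear system of parameters, then $A_d\cong\KK$ and the multiplication pairings $A_i\times A_{d-i}\to A_d$ are perfect \cite[Chapter~II]{Sta96}, \cite[Section~2]{KX23}.

We will also use the Kind--Kleinschmidt criterion \cite[Lemma~III.2.4]{Sta96} in the following form. Assign a vector $p_w\in\KK^d$ to each vertex $w$. The quotient of $\KK[\Delta]$ by the $d$ coordinates of $\sum_wp_wx_w$ is finite-dimensional if and only if the vectors $(p_w)_{w\in\sigma}$ are linearly independent for every face $\sigma$.

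\subsection{Fine actions}
Let $G$ act on $\Delta$ by simplicial automorphisms, and write $G_v$ for the stabilizer of $v$. For $H\le G$, let $\Delta^H$ be the induced subcomplex on the vertices fixed by $H$. The action is \emph{translative} if no edge joins two vertices of the same orbit; this is equivalent to the definition in \cite{DD23} by Lemma~2.4 there. In that case, an element that stabilizes a face fixes each of its vertices.

\begin{definition}\label{def:fine}
The action of $G$ on $\Delta$ is called:
\begin{itemize}
\item \emph{strongly translative} if, whenever $w$ and $gw$ are vertices of $\st(v)$, there is $h\in G_v$ with $hw=gw$;
\item \emph{nested} if $G_v\subseteq G_w$ or $G_w\subseteq G_v$ for every edge $\{v,w\}$;
\item \emph{fine} if it is strongly translative and nested.
\end{itemize}
\end{definition}

Taking $v=w$ shows that a strongly translative action is translative. Actions that are regular in the sense of Bredon \cite[Section~III.1]{Bre72} are strongly translative. Free actions are nested, and so are all actions of cyclic groups of prime power order.

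\begin{lemma}\label{lem:subdiv}
Let $G$ act on $\Delta$.
\begin{enumerate}
\item If the action is translative, then the action on the barycentric subdivision of $\Delta$ is fine. Hence the action on the second barycentric subdivision is always fine.
\item If the action is fine, then so is the action on every $G$-invariant geometric subdivision of $\Delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The vertices of the barycentric subdivision are the nonempty faces of $\Delta$. If $\sigma\subseteq\tau$, then $G_\tau\subseteq G_\sigma$, so the action is nested. Suppose that $\tau$ and $g\tau$ are both comparable with $\sigma$. If $|\tau|\le|\sigma|$, then both lie in $\sigma$, and translativity gives $g\tau=\tau$. Otherwise $\sigma$ and $g^{-1}\sigma$ both lie in $\tau$, and translativity gives $g\in G_\sigma$. For the last claim, note that adjacent vertices of a barycentric subdivision are faces of different sizes, so the action on it is always translative.

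(2) Let $x$ be a point in the relative interior of a face $\sigma$. The stabilizers of the vertices of $\sigma$ form a chain, and $G_x$ is the smallest of them. The ends of an edge of the subdivision lie in a common face of $\Delta$, so their stabilizers are comparable.

Now let $y$ and $gy$ be vertices in the star of a vertex $x$ of the subdivision. Let $\sigma$ and $\tau$ be the faces of $\Delta$ that contain $x$ and $y$ in their relative interiors. Choose $v\in\sigma$ and $w\in\tau$ with $G_v=G_x$ and $G_w=G_y$. Both $\sigma\cup\tau$ and $\sigma\cup g\tau$ are faces, so $w$ and $gw$ lie in $\st(v)$. Thus $hw=gw$ for some $h\in G_v=G_x$. Then $h^{-1}g\in G_w=G_y$, and $hy=gy$.
\end{proof}

\subsection{Admissible representations}

\begin{definition}\label{def:adm}
A complex representation $V$ of $G$ is \emph{admissible} for $\Delta$ if, for every vertex $v$, the complex $\lk(v)^{G_v}$ is an induced subcomplex of some $\FF_2$-homology sphere of dimension $\dim V^{G_v}-2$. In particular, $\dim V^{G_v}\ge1$.
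\end{definition}

\begin{lemma}\label{lem:adm}
Let $G$ act translatively on $\Delta$. The representation $V$ is admissible in each of the following cases.
\begin{enumerate}
\item $\Delta$ is an $\FF_2$-homology sphere of dimension $d-1$, and $V$ is trivial of dimension $d$.
\item $\Delta$ is the complex of a $G$-invariant complete simplicial fan in a real representation $U$, and $V=U\otimes\CC$.
\item $\Delta$ is a $G$-invariant triangulation of a $d$-polytope $P\subseteq\RR^d\times\{1\}$, where $G$ acts linearly on $U=\RR^{d+1}$. Here $V$ is either $U\otimes\CC$ or trivial of dimension $d+1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix a vertex $v$ and put $H=G_v$. In case (1), $\lk(v)^H$ is induced in $\lk(v)$, which is an $\FF_2$-homology sphere of dimension $d-2$.

In case (2), a cone whose relative interior meets $U^H$ is stabilized by $H$, so $H$ fixes its rays pointwise. Hence $\Delta^H$ is the complex of a complete fan in $U^H$. The link of $v$ in it is $\lk(v)^H$, a sphere of dimension $\dim U^H-2$.

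In case (3), the same argument shows that $\Delta^H$ triangulates $P\cap U^H$. This polytope has dimension $\dim U^H-1$, because it contains the barycenter of $P$. So $\lk(v)^H$ is a sphere or a ball of dimension $\dim U^H-2$. A ball is an induced subcomplex of the sphere obtained by coning off its boundary. For trivial $V$, apply this observation to $\lk(v)$, in which $\lk(v)^H$ is induced.
\end{proof}

\section{Background on equivariant Hilbert series}\label{sec:hilb}

A virtual character is \emph{effective} if it is the character $\chi_W$ of a possibly zero representation $W$. We set
\[
\EHilb(\Delta,t)=\sum_{i\ge0}\chi_{\CC[\Delta]_i}\,t^i,\qquad
\det(\Id-tV)=\sum_{i\geq 0}(-1)^i\chi_{\wedge^iV}\,t^i .
\]
We define $\hh^V(\Delta,t)=\sum_i\hh_i^Vt^i$ by \eqref{eq:hV}, and put $\gc_k^V=\hh^V_k-\hh^V_{k-1}$, with $\hh^V_{-1}=0$. For trivial $V$ of dimension $\dim\Delta+1$ and a translative action, $(\hh^V_i)_i$ is the equivariant $h$-vector of \cite{DD23}. The next lemma is standard; see \cite{Ste94} and \cite[Lemma~4.8]{Stap23}.

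\begin{lemma}\label{lem:red}
Let $\Delta$ be Cohen--Macaulay over $\CC$ of dimension $\dim V-1$. Let $\theta\colon V\to\CC[\Delta]_1$ be an equivariant linear map such that $A=\CC[\Delta]/(\theta(V))$ is finite-dimensional. Then $\hh_i^V=\chi_{A_i}$ for all $i$.
\end{lemma}

\begin{proof}
The ring $\CC[\Delta]$ is free over $\Sym V$. An equivariant graded section of $\CC[\Delta]\to A$ therefore gives an isomorphism $\Sym V\otimes A\cong\CC[\Delta]$ of graded representations.
\end{proof}

For a translative action, the monomials fixed by $g\in G$ are those supported on $\Delta^g:=\Delta^{\langle g\rangle}$. Thus
\begin{equation}\label{eq:eval}
\hh^V(\Delta,t)(g)=\det(\Id-tg\mid V)\cdot\Hilb(\CC[\Delta^g],t).
\end{equation}

\section{Stresses in characteristic two}\label{sec:stress}

\begin{definition}
Fix a field $\KK$ and some linear forms in $\KK[\Delta]$. A \emph{stress} of degree $n$ is a linear functional $\varphi$ on $\KK[\Delta]_n$ that vanishes on the ideal generated by these forms. A monomial $m$ \emph{occurs} in $\varphi$ if $\varphi(m)\neq0$. A vertex $w$ \emph{occurs} in $\varphi$ if $x_w$ divides such a monomial.
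\end{definition}

The quotient of $\KK[\Delta]$ by the given forms vanishes in degree $n$ if and only if every stress of degree $n$ is zero. If $\varphi$ is a stress and $m$ is a monomial, then $f\mapsto\varphi(mf)$ is again a stress, which we denote by $\partial_m\varphi$.

The following lemma adapts the argument of \cite{PP20,APP21,KX23} to a cone whose vertices are only allowed to move in prescribed subspaces.

\begin{lemma}\label{lem:cone}
Let $\kk\subseteq\KK$ be fields of characteristic two. Let $\Lambda$ be an $\FF_2$-homology sphere of dimension $r-2$, where $r\ge1$, and let $C=v*\Lambda$. Let $E$ be a $\kk$-vector space with a basis $\xi_0,\dots,\xi_r$ of $E^*$. Assign to each vertex $w$ of $C$ a subspace $E_w\subseteq E$ and a vector $P_w\in E\otimes\KK$, and put $\theta_i=\sum_w\xi_i(P_w)x_w$. Assume that:
\begin{enumerate}
\item[(a)] $\theta_1,\dots,\theta_r$ is a linear system of parameters for $\KK[C]$;
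\item[(b)] for every vertex $w$ and every $f\in E_w$, there is a $\kk$-derivation $D$ of $\KK$ with $DP_w=f$ and $DP_{w'}=0$ for all vertices $w'\ne w$ of $C$.
\end{enumerate}
Let $\psi$ be a stress of degree $s$ for $\theta_0,\dots,\theta_r$, and let $m$ be a monomial of degree $s$. Suppose that there are vertices $u_0,\dots,u_r$, not necessarily distinct, and a basis $f_0,\dots,f_r$ of $E$ such that $f_j\in E_{u_j}$ for all $j$ and $x_{u_0}\cdots x_{u_r}$ divides $x_vm^2$. Then $\psi(m)=0$.
\end{lemma}

\begin{proof}
Write $\KK[C]=S/I$, with $S$ the polynomial ring on the vertices of $C$, and regard $\psi$ as a functional on $S_s$. Since $\KK[C]=\KK[\Lambda][x_v]$, the algebra $B=\KK[C]/(\theta_1,\dots,\theta_r)$ is Gorenstein with socle in degree $r-1$. Let $\vol\colon S_{r-1}\to\KK$ induce an isomorphism $B_{r-1}\cong\KK$. The divisibility hypothesis forces $s\ge1$, and we may assume $s\le r-1$, as otherwise $\psi=0$. By duality, there is $y\in S_{r-1-s}$ with $\psi(f)=\vol(yf)$ for all $f\in S_s$. Since $\psi$ vanishes on multiples of $\theta_0$, duality also gives
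\begin{equation}\label{eq:kernel}
\theta_0\,y\in I+(\theta_1,\dots,\theta_r).
\end{equation}

Define a $\KK$-linear functional $\omega$ on $S_{2r-1}$ by setting $\omega(x_v\nu^2)=\vol(\nu)^2$ for monomials $\nu$, and $\omega=0$ on all other monomials. Squaring is additive. Hence, for a homogeneous polynomial $f$ and a monomial $\mu$ with $f^2\mu\in S_{2r-1}$,
\begin{equation}\label{eq:omega}
\omega(f^2\mu)=
\begin{cases}
\vol(f\nu)^2&\text{if $\mu=x_v\nu^2$ for a monomial $\nu$,}\\
0&\text{otherwise.}
\end{cases}
\end{equation}
In particular, $\omega$ vanishes on multiples of $\theta_1^2,\dots,\theta_r^2$. It also vanishes on $I$: as $v$ is a cone point, $x_v\nu^2\in I$ implies $\nu\in I$. By \eqref{eq:kernel}, the product $\theta_0\theta_1\cdots\theta_r\,y$ lies in $I+(\theta_1^2,\dots,\theta_r^2)$.

Define $\Psi(f)=\omega(y^2f)$ for $f\in S_{2s+1}$, and let $J=x_vm^2/(x_{u_0}\cdots x_{u_r})$. By what we have just shown,
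\begin{equation}\label{eq:Psi}
\Psi(\theta_0\theta_1\cdots\theta_r\,J)=0 .
\end{equation}
By \eqref{eq:omega}, the value of $\Psi$ on any monomial is a square in $\KK$, and $\Psi(x_vm^2)=\psi(m)^2$. Derivations of $\KK$ annihilate squares. So if we let them act on $S$ coefficientwise, they commute with $\Psi$.

Let $D_j$ be a derivation given by (b) for $u_j$ and $f_j$. Then $D_j\theta_i=\xi_i(f_j)\,x_{u_j}$ has coefficients in $\kk$, so it is annihilated by any further $D_{j'}$. By the Leibniz rule, and since permanents equal determinants in characteristic two,
\[
D_0\cdots D_r(\theta_0\cdots\theta_r)=\det\big(\xi_i(f_j)\big)\,x_{u_0}\cdots x_{u_r}.
\]
Applying $D_0\cdots D_r$ to \eqref{eq:Psi} gives $\det(\xi_i(f_j))\,\psi(m)^2=0$. The determinant is nonzero because the $f_j$ form a basis.
\end{proof}

\section{Lefschetz elements under fine actions}\label{sec:main}

Throughout this section, $G$ acts finely on $\Delta$ and $V$ is an admissible representation of dimension $d$. For a vertex $w$, put $d_w=\dim V^{G_w}$, so that $1\le d_w\le d$.

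\subsection{Generic equivariant coordinates}\label{sub:coords}
The dual representation $V^*$ can be realized over a number field contained in $\CC$. Let $\mathcal O$ be the localization of its ring of integers at a prime above $2$. This is a discrete valuation ring whose residue field $\kk$ has characteristic two. Choose a $G$-stable $\mathcal O$-lattice $L\subseteq V^*$. For each vertex $w$, the submodule $L^{G_w}$ is saturated in $L$, so it is a direct summand of rank $d_w$. Its image $L_w\subseteq L\otimes\kk$ therefore has dimension $d_w$. Moreover, $L_w\subseteq L_v$ whenever $G_w\supseteq G_v$.

Let $G$ act on $L\oplus\mathcal O$, trivially on the second summand. Choose one vertex $w$ in each orbit, together with a basis $(b_{w,i})_i$ of $L^{G_w}\oplus\mathcal O$ and indeterminates $a_{w,i}$. Set
\[
P_{gw}=\sum_ia_{w,i}\;g\,b_{w,i}\qquad(g\in G).
\]
This is well defined, since $G_w$ fixes each $b_{w,i}$. For every vertex $w$, write $P_w=(p_w,z_w)$, where $z_w$ is the last coordinate. Define
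\begin{equation}\label{eq:forms}
\theta_\xi=\sum_w\xi(p_w)\,x_w\quad(\xi\in\operatorname{Hom}(L,\mathcal O)),
\qquad \ell=\sum_wz_wx_w .
\end{equation}
These forms have coefficients in $\mathcal O[a]$, and they satisfy $g\theta_\xi=\theta_{g\xi}$ and $g\ell=\ell$.

In the next subsection we reduce modulo the maximal ideal of $\mathcal O$ and work over $\KK=\kk(a)$, keeping the same notation. Stresses are taken with respect to all the forms in \eqref{eq:forms}. By construction, $P_w$ is a generic vector of $L_w\oplus\kk$, and vertices in different orbits involve disjoint sets of indeterminates.

\subsection{Vanishing of stresses}

\begin{lemma}\label{lem:indep}
For every face $\sigma$, the vectors $(p_w)_{w\in\sigma}$ are linearly independent over $\KK$.
\end{lemma}

\begin{proof}
Since the action is nested, we can write $\sigma=\{w_1,\dots,w_s\}$ with $G_{w_1}\subseteq\dots\subseteq G_{w_s}$. Then $\{w_{j+1},\dots,w_s\}$ is a face of $\lk(w_j)^{G_{w_j}}$. Admissibility gives $\dim L_{w_j}\ge s-j+1$. We can therefore choose linearly independent vectors in $L_{w_s},\dots,L_{w_1}$, in this order. The vertices of $\sigma$ lie in different orbits, so these vectors are a specialization of the $p_{w_j}$.
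\end{proof}

\begin{proposition}\label{prop:key}
Let $r\ge0$, and let $\varphi$ be a stress of degree $n\ge r/2+1$. If $d_w\le r$ for every vertex $w$ that occurs in $\varphi$, then $\varphi=0$.
\end{proposition}

\begin{proof}
We use induction on $r$. The case $r=0$ holds because $n\ge1$ and all $d_w$ are positive. Let $r\ge1$, and suppose that $\varphi\ne0$.

\smallskip
\noindent\emph{Step 1: an extremal monomial.}
Put $\kappa(w)=d_w+1/|G_w|$. Then $\kappa(w)\le\kappa(w')$ implies $d_w\le d_{w'}$, and $G_w\subsetneq G_{w'}$ implies $\kappa(w)>\kappa(w')$. Write each monomial that occurs in $\varphi$ as $x_{w_1}\cdots x_{w_n}$ with $\kappa(w_1)\ge\dots\ge\kappa(w_n)$. Choose one for which the sequence $(\kappa(w_1),\dots,\kappa(w_n))$ is lexicographically largest.

For $1\le j\le n$, put $\varphi_j=\partial_{x_{w_1}\cdots x_{w_{j-1}}}\varphi$. This is a nonzero stress of degree $n-j+1$, and
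\begin{equation}\label{eq:lex}
\kappa(w)\le\kappa(w_j)\quad\text{for every vertex $w$ that occurs in $\varphi_j$.}
\end{equation}
Indeed, otherwise some multiple of $x_{w_1}\cdots x_{w_{j-1}}x_w$ would occur in $\varphi$. The first $j$ terms of its sequence would dominate $(\kappa(w_1),\dots,\kappa(w_j))$ termwise, strictly in at least one place.

If $d_{w_j}<r$, then \eqref{eq:lex} and the induction hypothesis, applied to $\varphi_j$, give $n-j+1<d_{w_j}/2+1$. In other words, $d_{w_j}\ge2(n-j)+1$. For $j=1$ this would yield $d_{w_1}\ge2n-1>r$, so we must have $d_{w_1}=r$. For $j\ge2$ we obtain
\begin{equation}\label{eq:dims}
d_{w_j}+2j-3\ge r .
\end{equation}
This is clear if $d_{w_j}=r$, and otherwise the left-hand side is at least $2n-2\ge r$.

\smallskip
\noindent\emph{Step 2: restriction to a cone.}
Put $v=w_1$, $H=G_v$ and $\psi=\partial_{x_v}\varphi$. Every monomial that occurs in $\psi$ is supported on a face of $\st(v)$. If a vertex $w$ occurs in $\psi$, then $G_w$ is comparable with $H$ because the action is nested. Also $\kappa(w)\le\kappa(v)$, by \eqref{eq:lex} for $j=1$. Hence $G_w\supseteq H$. It follows that $\psi$ factors through the Stanley--Reisner ring of
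\[
C_0=v*\lk(v)^H.
\]
The vertices of $C_0$ lie in different orbits. Indeed, if $w$ and $gw$ are two of them, strong translativity gives $h\in H$ with $gw=hw=w$.

Let $E=L_v\oplus\kk$, which has dimension $r+1$. For a vertex $w$ of $C_0$, put $E_w=L_w\oplus\kk\subseteq E$. By admissibility, $\lk(v)^H$ is an induced subcomplex of an $\FF_2$-homology sphere $\Lambda$ of dimension $r-2$. Put $C=v*\Lambda$. For each vertex $u$ of $C$ outside $C_0$, put $E_u=E$ and let $P_u$ be a generic vector of $E$, adjoining new indeterminates to $\KK$. Let $\xi_0$ be the last coordinate on $E$, and let $\xi_1,\dots,\xi_r$ be a basis of $L_v^*$. Define $\theta_0,\dots,\theta_r\in\KK[C]$ as in Lemma~\ref{lem:cone}.

The images of these forms in $\KK[C_0]$ are restrictions of linear combinations of the forms \eqref{eq:forms}. So $\psi$, extended by zero, is a stress on $C$. We check the two assumptions of Lemma~\ref{lem:cone}. A facet of $C$ has $r$ vertices. Those in $C_0$ form a face of $C_0$, since $C_0$ is induced, so their vectors $p_w$ are independent by Lemma~\ref{lem:indep}. The remaining vertices have generic vectors. This gives (a). Each $P_w$ is a generic vector of $E_w$, and different vertices of $C$ involve disjoint sets of indeterminates. Suitable linear combinations of partial derivatives therefore give (b).

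\smallskip
\noindent\emph{Step 3: the extremal monomial is detected.}
Let $m=x_{w_2}\cdots x_{w_n}$, so that $\psi(m)\ne0$. The factors of $x_vm^2$ are indexed by the list
\[
w_1,\ w_2,w_2,\ w_3,w_3,\ \dots,\ w_n,w_n,
\]
which has $2n-1\ge r+1$ entries. Let $u_0,\dots,u_r$ be its first $r+1$ entries. We claim that $\dim E_{u_i}\ge r+1-i$ for all $i$. For $i=0$ we have $E_{u_0}=E$. For $i\ge1$ we have $u_i=w_j$ with $j\ge2$ and $i\ge2j-3$, and \eqref{eq:dims} gives
\[
\dim E_{u_i}=d_{w_j}+1\ge r+1-(2j-3)\ge r+1-i .
\]
We can thus choose linearly independent vectors $f_r\in E_{u_r},\dots,f_0\in E_{u_0}$, in this order. They form a basis of $E$. Now Lemma~\ref{lem:cone} gives $\psi(m)=0$, a contradiction.
\end{proof}

\subsection{Main theorem}

\begin{theorem}\label{thm:main}
Let a finite group $G$ act finely on a simplicial complex $\Delta$, and let $V$ be an admissible representation of dimension $d$. There are an equivariant linear map $\theta\colon V\to\CC[\Delta]_1$ and an invariant element $\ell\in\CC[\Delta]_1$ such that $A=\CC[\Delta]/(\theta(V))$ is finite-dimensional and $(A/\ell A)_n=0$ for all $n\ge d/2+1$.
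\end{theorem}

\begin{proof}
Let $n$ be the least integer with $n\ge d/2+1$. Fix a basis $\xi_1,\dots,\xi_d$ of $\operatorname{Hom}(L,\mathcal O)$, which is also a basis of $V$. Consider the map
\[
(f_0,\dots,f_d)\longmapsto \ell f_0+\theta_{\xi_1}f_1+\dots+\theta_{\xi_d}f_d
\]
from $d+1$ copies of the degree $n-1$ part of the Stanley--Reisner ring to its degree $n$ part. In the monomial bases, its matrix has entries in $\mathcal O[a]$. By Proposition~\ref{prop:key} with $r=d$, the map is surjective over $\kk(a)$. Hence a minor witnessing surjectivity is a nonzero element of $\mathcal O[a]\subseteq\CC[a]$. Likewise, by Lemma~\ref{lem:indep}, the independence of $(p_w)_{w\in\sigma}$ is witnessed by a nonzero element of $\mathcal O[a]$, for each face $\sigma$.

Specialize the indeterminates to complex numbers at which none of these finitely many polynomials vanishes. The forms \eqref{eq:forms} become an equivariant map $\theta\colon V\to\CC[\Delta]_1$ and an invariant element $\ell$. The algebra $A$ is finite-dimensional by the Kind--Kleinschmidt criterion. The standard graded algebra $A/\ell A$ vanishes in degree $n$, and hence in all higher degrees.
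\end{proof}

\section{Spheres and complete fans}\label{sec:g}

\subsection{The equivariant \texorpdfstring{$g$}{g}-theorem}

\begin{theorem}\label{thm:g}
Let $G$ act finely on an $\FF_2$-homology sphere $\Delta$ of dimension $d-1$, and let $V$ be an admissible representation of dimension $d$. Then:
\begin{enumerate}
\item $\hh^V_0\le\hh^V_1\le\dots\le\hh^V_{\lfloor d/2\rfloor}$ and $\hh^V_{\lceil d/2\rceil}\ge\dots\ge\hh^V_d$. In particular, the multiplicities of each irreducible character form a unimodal sequence.
\item There is a standard graded $\CC$-algebra $R$, on which $G$ acts by graded automorphisms, with $\chi_{R_k}=\gc^V_k$ for $0\le k\le d/2$. In particular, $\gc_k^V\le\Sym^k\gc^V_1$ for $k\le d/2$, and $\gc^V_{i+j}\le\gc^V_i\gc^V_j$ for $i+j\le d/2$.
\end{enumerate}
\end{theorem}

\begin{proof}
Take $A$ and $\ell$ as in Theorem~\ref{thm:main}. By Lemma~\ref{lem:red}, $\hh_i^V=\chi_{A_i}$. The equivariant maps $\ell\colon A_i\to A_{i+1}$ are surjective for $i\ge d/2$, which gives the second chain of inequalities. For $1\le k\le d/2$, the map $\ell\colon A_{k-1}\to A_k$ is dual to the surjective map $\ell\colon A_{d-k}\to A_{d-k+1}$, so it is injective. This gives the first chain, and it shows that $R=A/\ell A$ has the characters stated in (2). The last inequalities come from the equivariant surjections $\Sym^kR_1\to R_k$ and $R_i\otimes R_j\to R_{i+j}$.
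\end{proof}

By Lemma~\ref{lem:adm}, the theorem applies to the equivariant $h$-vector of \cite{DD23} for every fine action on an $\FF_2$-homology sphere. For this $h$-vector, translativity is not enough.

\begin{example}\label{ex:sharp}
Let $\Delta$ be the boundary of the $d$-dimensional cross-polytope, with $d\ge2$, and let $V$ be trivial. We use \eqref{eq:eval}.
\begin{itemize}
\item The antipodal action of $\ZZ/2$ is translative and nested, but not strongly translative. If $\chi$ is the sign character, then $\hh^V(\Delta,t)=(1+\chi t)^d$.
\item The action of $(\ZZ/2)^d$ by coordinate reflections is strongly translative, but not nested. If $\chi_i$ is the sign character of the $i$-th factor, then $\hh^V(\Delta,t)=\prod_i(1+\chi_it)$.
\end{itemize}
In both cases $\hh_1^V$ does not contain the trivial character, so $\hh^V_0\not\le\hh^V_1$. By contrast, the antipodal action on a hexagon is fine, and it has $\hh^V(\Delta,t)=1+(1+3\chi)t+t^2$.
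\end{example}

\subsection{Complete fans}
Let $U$ be a real representation of $G$ of dimension $d$. Let $\Delta$ be the complex of a $G$-invariant complete simplicial fan in $U$, and put $V=U\otimes\CC$.

\begin{corollary}\label{cor:fans}
Suppose that $G$ acts finely on $\Delta$. Then $\hh^V_i=\hh^V_{d-i}$ for all $i$, and the conclusions of Theorem~\ref{thm:g} hold. Moreover:
\begin{enumerate}
\item If the fan is rational for a $G$-stable lattice and $X$ is its toric variety, then $H^{2k-2}(X,\CC)$ is isomorphic to a subrepresentation of $H^{2k}(X,\CC)$ for $1\le k\le d/2$.
\item For every $g\in G$ and $k\le d/2$, the ordinary $g$-number $g_k(\Delta)$ is at least the absolute value of the coefficient of $t^k$ in
\[
(1-t)\,h(\Delta^g,t)\,\det(\Id-tg\mid U/U^g).
\]
\end{enumerate}
\end{corollary}

\begin{proof}
The representation $V$ is admissible by Lemma~\ref{lem:adm}, whose proof also shows that $\Delta^g$ is a sphere of dimension $\dim U^g-1$. By \eqref{eq:eval},
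\[
\hh^V(\Delta,t)(g)=h(\Delta^g,t)\,\det(\Id-tg\mid U/U^g).
\]
The first factor is palindromic of degree $\dim U^g$. The second is a product of terms $1+t$ and $1-2t\cos\alpha+t^2$, so it is palindromic of degree $d-\dim U^g$. Hence $\hh_i^V=\hh^V_{d-i}$.

For (1), the ring $H^*(X,\CC)$ is the quotient of $\CC[\Delta]$ by the linear forms that the primitive ray generators define, compatibly with the action of $G$ \cite{Ste94}. These forms span a copy of $V^*\cong V$. So $H^{2i}(X,\CC)$ has character $\hh^V_i$ by Lemma~\ref{lem:red}. For (2), the character $\gc_k^V$ is effective, so $|\gc_k^V(g)|\le\gc^V_k(1)=g_k(\Delta)$.
\end{proof}

For $g=-\Id$, part (2) reads $g_k(\Delta)\ge\binom dk-\binom d{k-1}$, the inequality proved for centrally symmetric polytopes in \cite{Sta87}. Part (1) compares representations only. The Lefschetz element lives in a different Artinian reduction of $\CC[\Delta]$, and we make no claim about one in $H^*(X,\CC)$.

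\begin{example}
Non-polytopal fans with fine actions exist for every representation $U$ with $d\ge3$. Start from an invariant complete simplicial fan with a fine action, which exists by Lemma~\ref{lem:subdiv}, and choose a three-dimensional cone $\sigma$. Subdivide $\sigma$ by a non-regular triangulation of a triangle that does not subdivide its sides, such as the twisted triangulation on six points in \cite{DRS10}. Transport this subdivision to the translates of $\sigma$, and extend it to the larger cones by taking joins. This is well defined, because $G_\sigma$ fixes $\sigma$ pointwise and no cone contains two distinct translates of $\sigma$. The new fan is not polytopal, and the action on it is fine by Lemma~\ref{lem:subdiv}.
\end{example}

\begin{remark}\label{rem:local}
Let $\Gamma$ be a geometric triangulation of the simplex with vertices $e_1,\dots,e_d$. Reflecting it into all orthants gives a complete fan with a strongly translative action of $(\ZZ/2)^d$. For $\tau\in\Gamma$, let $c(\tau)$ be the number of coordinates that do not vanish identically on $\tau$. Counting orbits of monomials shows that the multiplicity of $\chi_1\cdots\chi_d$ in $\hh^V$ is
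\[
\sum_{\tau\in\Gamma}\Big(\frac t{1-t}\Big)^{|\tau|}(-t)^{d-c(\tau)}(1-t)^{c(\tau)} .
\]
This is the local $h$-polynomial of $\Gamma$ \cite[Proposition~2.2]{Sta92}. Its unimodality is known for regular triangulations and is open in general; see \cite{LS25}. The action is nested exactly when adjacent vertices of $\Gamma$ have comparable supports, a case that is also accessible through theta polynomials \cite{AY21,Ath22}.
\end{remark}

\section{An application to equivariant Ehrhart series}\label{sec:ehr}

Let $M$ be a lattice of rank $d$, and let $\rho$ be an action of $G$ by affine automorphisms of $M$ that preserves a $d$-dimensional lattice polytope $P$. The action extends linearly to $\widetilde M=M\oplus\ZZ$, with $P$ placed at height one. The equivariant Ehrhart series $\EE_\rho(P,t)$ has as its $m$-th coefficient the permutation character of $G$ on $mP\cap\widetilde M$. Following \cite{Stap23} and \cite{DD23}, respectively, we write
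\[
\EE_\rho(P,t)=\frac{\sum_i\hh_i^*\,t^i}{\det(\Id-t\widetilde M_\CC)}=\frac{\sum_i\hh_i\,t^i}{(1-t)^{d+1}} .
\]
If $\Delta$ is an invariant unimodular triangulation of $P$, then
\begin{equation}\label{eq:BM}
\EE_\rho(P,t)=\EHilb(\Delta,t)
\end{equation}
by \cite[Theorem~5.2]{DD23}, where this generality is credited to Jochemko, Katth\"an and Reiner. The triangulations below are not assumed to be regular.

\begin{theorem}\label{thm:ehr}
Let $P$ and $G$ be as above.
\begin{enumerate}
\item If $G$ acts finely on an invariant unimodular triangulation of $P$, then $\hh^*_i\ge\hh^*_{i+1}$ and $\hh_i\ge\hh_{i+1}$ for all $i\ge(d+1)/2$.
\item If $P$ is reflexive and $G$ acts finely on an invariant unimodular triangulation of $\partial P$, then both $(\hh^*_i)_{i=0}^d$ and $(\hh_i)_{i=0}^d$ satisfy the conclusions of Theorem~\ref{thm:g}. Moreover, $\hh^*_i=\hh^*_{d-i}$ for all $i$.
\end{enumerate}
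\end{theorem}

\begin{proof}
(1) Let $\Delta$ be the triangulation. By \eqref{eq:BM}, the two sequences are $(\hh^V_i)_i$ for $V=\widetilde M_\CC$ and for $V$ trivial of dimension $d+1$. Both representations are admissible by Lemma~\ref{lem:adm}, and $\Delta$ is Cohen--Macaulay. The claim follows from Theorem~\ref{thm:main} and Lemma~\ref{lem:red}.

(2) The group fixes the unique interior lattice point of $P$, which we take as the origin. Then $\widetilde M_\CC\cong M_\CC\oplus\CC$. Let $\Delta$ be the triangulation of $\partial P$. Since $P$ is reflexive, coning $\Delta$ from the origin gives an invariant unimodular triangulation of $P$. By \eqref{eq:BM},
\[
\EE_\rho(P,t)=\frac{\EHilb(\Delta,t)}{1-t}.
\]
Thus the two sequences are the equivariant $h$-vectors of the sphere $\Delta$ for $V=M_\CC$ and for $V$ trivial of dimension $d$. The cones over the faces of $\Delta$ form a complete simplicial fan. We conclude by Corollary~\ref{cor:fans} in the first case, and by Lemma~\ref{lem:adm} and Theorem~\ref{thm:g} in the second.
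\end{proof}

\begin{thebibliography}{Stap23}

\bibitem[Adi95]{Adi95} R.~M. Adin, \emph{On face numbers of rational simplicial polytopes with symmetry}, Adv. Math. 115 (1995), 269--285.

\bibitem[Adi18]{Adi18} K.~Adiprasito, \emph{Combinatorial Lefschetz theorems beyond positivity}, arXiv:1812.10454.

\bibitem[APP21]{APP21} K.~Adiprasito, S.~A. Papadakis and V.~Petrotou, \emph{Anisotropy, biased pairings, and the Lefschetz property for pseudomanifolds and cycles}, arXiv:2101.07245.

\bibitem[AY21]{AY21} K.~Adiprasito and G.~Yashfe, \emph{The partition complex: an invitation to combinatorial commutative algebra}, in Surveys in Combinatorics 2021, Cambridge University Press, 2021.

\bibitem[Ath22]{Ath22} C.~A. Athanasiadis, \emph{Triangulations of simplicial complexes and theta polynomials}, arXiv:2209.01674.

\bibitem[Bre72]{Bre72} G.~E. Bredon, \emph{Introduction to compact transformation groups}, Academic Press, 1972.

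\bibitem[CJT25]{CJT} J.~Cruickshank, B.~Jackson and S.~Tanigawa, \emph{Rigidity of symmetric simplicial complexes and the lower bound theorem}, Forum Math. Sigma 13 (2025).

\bibitem[DD23]{DD23} A.~D'Al\`i and E.~Delucchi, \emph{Equivariant Hilbert and Ehrhart series under translative group actions}, arXiv:2312.14088.

\bibitem[DRS10]{DRS10} J.~A. De~Loera, J.~Rambau and F.~Santos, \emph{Triangulations: structures for algorithms and applications}, Springer, 2010.

\bibitem[Gui26]{Gui26} T.~Gui, \emph{Complete simplicial fans, Stanley--Reisner rings, and equivariant $h$-polynomials}, arXiv:2605.15061.

\bibitem[Kat25]{Kat25} E.~Katz, \emph{Anisotropy, the Parseval--Rayleigh identity, and the $g$-theorem for simplicial spheres}, arXiv:2508.15041.

\bibitem[KX23]{KX23} K.~Karu and E.~Xiao, \emph{On the anisotropy theorem of Papadakis and Petrotou}, Algebr. Comb. 6 (2023), arXiv:2204.07758.

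\bibitem[LS25]{LS25} M.~Larson and A.~Stapledon, \emph{Lefschetz properties of local face modules}, arXiv:2504.02038.

\bibitem[NS09]{NS09} I.~Novik and E.~Swartz, \emph{Gorenstein rings through face rings of manifolds}, Compos. Math. 145 (2009), 993--1000.

\bibitem[PP20]{PP20} S.~A. Papadakis and V.~Petrotou, \emph{The characteristic 2 anisotropicity of simplicial spheres}, arXiv:2012.09815.

\bibitem[Sta80]{Sta80} R.~P. Stanley, \emph{The number of faces of a simplicial convex polytope}, Adv. Math. 35 (1980), 236--238.

\bibitem[Sta87]{Sta87} R.~P. Stanley, \emph{On the number of faces of centrally-symmetric simplicial polytopes}, Graphs Combin. 3 (1987), 55--66.

\bibitem[Sta92]{Sta92} R.~P. Stanley, \emph{Subdivisions and local $h$-vectors}, J. Amer. Math. Soc. 5 (1992), 805--851.

\bibitem[Sta96]{Sta96} R.~P. Stanley, \emph{Combinatorics and commutative algebra}, second edition, Birkh\"auser, 1996.

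\bibitem[Stap23]{Stap23} A.~Stapledon, \emph{Equivariant Ehrhart theory, commutative algebra and invariant triangulations of polytopes}, arXiv:2311.17273.

\bibitem[Ste94]{Ste94} J.~R. Stembridge, \emph{Some permutation representations of Weyl groups associated with the cohomology of toric varieties}, Adv. Math. 106 (1994), 244--301.

\bibitem[Swa09]{Swa09} E.~Swartz, \emph{Face enumeration: from spheres to manifolds}, J. Eur. Math. Soc. 11 (2009), 449--485.

\end{thebibliography}

\end{document}
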